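\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm e}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An exact formula for exponentially small splitting]{An exact formula for exponentially small splitting: Borel summability and resurgence at the zero-Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the splitting of the one-dimensional invariant manifolds in real-analytic unfoldings of the generic zero-Hopf bifurcation. The known asymptotic formula is replaced by an identity: each manifold is a convergent power series in an explicit exponentially small quantity, and the coefficients are Borel sums. The identity holds uniformly for all small parameter values with two equilibria, and it requires no assumption on the Stokes constant. Along the usual parameter curves $\mu=\epsilon^2$, $\nu=\nu_1\epsilon$, we then prove that all series in the identity are resurgent in $\epsilon$. Their Borel transforms continue analytically along every path that avoids $\frac\pi2\Z$. Both results come from the monodromy around the two equilibria.
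\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A generic real-analytic unfolding of a zero-Hopf singularity in $\R^3$ can be written as
\begin{equation}\label{eq:model}
\begin{aligned}
x'&=x^2-\mu+a(y^2+z^2)+F(x,y,z,\mu,\nu),\\
y'&=(\nu-bx)y+z+G(x,y,z,\mu,\nu),\\
z'&=(\nu-bx)z-y+H(x,y,z,\mu,\nu),
\end{aligned}
\end{equation}
see \cite{BCS} and \cite[Appendix A]{K1}. The functions $F,G,H$ are real-analytic and vanish to third order at the origin, and
\begin{equation}\label{eq:F0}
F(x,0,0,\mu,\nu)=F_0x^3+O(|(x,\mu,\nu)|^4).
\end{equation}
Consider the parameter curves
\begin{equation}\label{eq:curve}
\mu=\epsilon^2,\qquad \nu=\nu_1\epsilon,
\end{equation}
with $\nu_1\in\R$ fixed ($\nu_1=b\sigma$ in \cite{K1}). If $b>0$ and $|\nu_1|<b$, there are two saddle-foci $E^\pm$ near $x=\pm\epsilon$. The one-dimensional unstable manifold of $E^+$ and stable manifold of $E^-$ share the asymptotic expansion
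\begin{equation}\label{eq:formal}
(y,z)=\sum_{n\ge1}m_n(x_2)\epsilon^n,\qquad x=\epsilon x_2 .
\end{equation}
This is the unique formal invariant graph of this form, and we call it the \emph{formal connection}. Baldom\'a, Castej\'on and Seara \cite{BCS} proved that the distance between the two manifolds at $\{x=0\}$ is
\[
d(\epsilon)=\epsilon^{-b}\e^{-\frac{\pi}{2\epsilon}}\big(C_0+O(1/\log\epsilon^{-1})\big).
\]
Kristiansen \cite{K1} gave a geometric proof. He showed that $C_0\neq0$ if the \emph{unperturbed manifolds} are non-analytic, that is, if the formal invariant graph over the $x$-axis for $\mu=\nu=0$ diverges. Under this hypothesis, \cite[Theorem 1.2]{K1} states a formula for the splitting with an amplitude that is $C^\infty$ in $\epsilon$.

A smooth amplitude is not determined by its Taylor series, and it hides all terms of order $\e^{-k\pi/(2\epsilon)}$ with $k\ge2$. Our aim is to determine these terms, to sum them, and to describe the Borel plane of the series that occur.

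\subsection{Main results}
From now on $a,b\in\R$ are arbitrary. The facts in this paragraph are verified in Appendix \ref{app}. Near the origin, \eqref{eq:model} has two complex equilibria $E^\pm$, with $x$-components $x_0\pm\delta$. Here $x_0$ and $\delta^2=\mu+O(|(\mu,\nu)|^2)$ are real-analytic in $(\mu,\nu)$, and we use $(\delta^2,\nu)$ as parameters. For $j\in\{+,-\}$, the eigenvalue near $ji$ at $E^\pm$, divided by the small eigenvalue, equals $\pm\lambda_j/(2\delta)-\kappa_j/2$. The functions $\lambda_j,\kappa_j$ are analytic in $(\mu,\nu)$. For real parameters $\lambda_-=\overline{\lambda_+}$, $\kappa_-=\overline{\kappa_+}$ and
\begin{equation}\label{eq:exps}
\lambda_+=i+\nu+O(|\mu|+\nu^2),\qquad \kappa_+(0,0)=b+iF_0,\qquad \re\kappa_+=b+b_1\nu+O(|\mu|+\nu^2),
\end{equation}
where $b_1=F_0-\frac12(G_{xy\nu}+H_{xz\nu})(0)$. We put
\[
\alpha_\pm=\pm\frac{\lambda_\pm}{2\delta}-\frac{\kappa_\pm}2,\qquad
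\mathcal E_\pm=\delta^{-\kappa_\pm}\exp\Big(\pm\frac{i\pi\lambda_\pm}{2\delta}\Big).
\]

For $\delta>0$, no multiple of the small eigenvalue equals one of the other two. Hence $E^\pm$ has at most one analytic invariant curve tangent to the corresponding eigenvector. We will see that it exists, and we write it as $(y,z)=m^\pm(x)$. In the situation of \cite{BCS,K1} these curves are the unstable and stable manifolds above.

For $0<\chi<\pi/4$ and $\delta_0>0$, let
\[
\Sigma=\{0<|\delta|<\delta_0,\ -\tfrac\pi2+\chi<\arg\delta<\tfrac{3\pi}2-\chi\}.
\]
We call a bounded holomorphic function of $\delta\in\Sigma$ and of further variables a \emph{$1$-sum} if it has a Gevrey-$1$ expansion $\sum a_n\delta^n$ on closed subsectors, uniformly in the further variables. Since $\Sigma$ has opening greater than $\pi$, such a function is determined by its series (Watson's theorem \cite{Bal}). Indeed, it equals
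\[
a_0+\int_0^{\infty\e^{i\theta}}\Big(\sum_{n\ge1}\frac{a_n\tau^{n-1}}{(n-1)!}\Big)\e^{-\tau/\delta}d\tau,\qquad \chi<\theta<\pi-\chi,
\]
where the series in parentheses, the \emph{Borel transform}, is continued along the ray.

\begin{theorem}\label{thm:exact}
Consider \eqref{eq:model} with \eqref{eq:F0}, and fix $\chi\in(0,\pi/4)$. There are $\delta_0>0$ and $1$-sums
\[
S_\pm(\delta,\nu)\in\C,\qquad m^0(s,\delta,\nu)\in\C^2,\qquad \Phi^\pm(s,q,\delta,\nu)\in\C^2,
\]
defined for $\delta\in\Sigma$, $|s|,|\nu|<\delta_0$ and $|q|<\frac12$, such that
\begin{equation}\label{eq:exact}
m^\pm(x_0+\delta s)=m^0(s,\delta,\nu)+\delta^4\,\Phi^\pm\bigg(s,\ \pm\frac{\delta^{-4}S_\pm\,\mathcal E_\pm}{1-\e^{2\pi i\alpha_\pm}}\Big(\frac{1-s}{1+s}\Big)^{\frac{\lambda_\pm}{2\delta}},\ \delta,\nu\bigg)
\end{equation}
for all $\delta\in(0,\delta_0)$ and $s,\nu\in(-\delta_0,\delta_0)$. Here $\Phi^\pm=q\,(v_\pm+O(|s|+|\delta|))$, where $v_\pm$ is analytic in $(\mu,\nu)$ and $v_\pm(0,0)=(1,\pm i)^{\mathrm T}$. The series of $S_\pm$ are even in $\delta$. In particular, uniformly in $\nu$,
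\begin{equation}\label{eq:uniform}
m^+(x_0)-m^-(x_0)=2\re\big[S_+\mathcal E_+\,(v_++O(\delta^2))\big].
\end{equation}
\end{theorem}

There is no remainder in \eqref{eq:exact}. Expanding $\Phi^\pm$ in $q$ gives every exponential order, and the resulting series converges. No relation between $\nu$ and $\delta$ is imposed.

On the curve \eqref{eq:curve}, the functions $\delta=\epsilon+O(\epsilon^3)$ and $x_0=O(\epsilon^2)$ are analytic in $\epsilon$, and the section $\{x=0\}$ is given by $s=-x_0/\delta=O(\epsilon)$. Our second result concerns the Borel plane of $\epsilon$.

\begin{theorem}\label{thm:res}
Fix any $\nu_1\in\R$, and restrict the functions of Theorem \ref{thm:exact} to the curve \eqref{eq:curve} and the section $\{x=0\}$. Let $\sum a_n\epsilon^n$ be the expansion of $S_\pm$, of $m^0$, or of any Taylor coefficient of $\Phi^\pm$ with respect to $q$. Then this series is Borel summable in every non-real direction. Moreover, it is resurgent: its Borel transform continues analytically along every path that starts near $0$ and avoids $\frac\pi2\Z$.

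The expansion of $m^0$ is the formal connection \eqref{eq:formal} at $x_2=0$.
\end{theorem}

The earlier asymptotic formulas are recovered as follows.

\begin{corollary}\label{cor}
For each $\nu_1\in\R$, exactly one of the following holds.
\begin{enumerate}
\item $d(\epsilon)=0$ for all small $\epsilon>0$. There is an invariant graph that is analytic in $(x,\epsilon)$ near $(0,0)$, and the formal connection converges.
\item The Borel transform of $\sum m_n(0)\epsilon^n$ has radius of convergence exactly $\pi/2$, and for some integer $\beta\ge0$ and some $C_\beta>0$,
\begin{equation}\label{eq:d}
d(\epsilon)=C_\beta\,\epsilon^{\beta-b}\e^{-\frac\pi{2\epsilon}}\big(1+b_1\nu_1\,\epsilon\log\epsilon^{-1}+O(\epsilon)\big).
\end{equation}
\end{enumerate}
Case (2) with $\beta=0$ occurs if and only if the unperturbed manifolds are non-analytic.
\end{corollary}

\begin{remark}
This is the alternative conjectured in \cite[Remark 1.4]{K1}, except for the logarithm in \eqref{eq:d}. When $b_1\nu_1\neq0$, that term contradicts the remainder $O(\epsilon)$ and the smoothness of the amplitude stated in \cite{K1}. Theorem \ref{thm:exact} shows how to amend the statement: the exponent $\kappa_\pm$ must not be frozen at $\epsilon=0$.
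\end{remark}

\begin{remark}\label{rem:example}
The following example confirms the logarithm and shows that the series can diverge. With $\upsilon=y-iz$ and $\kappa=b+b_1\nu$, let
\[
x'=x^2-\mu,\qquad \upsilon'=(i+\nu-\kappa x)\upsilon+(x^2-\mu)^3 .
\]
Here $x_0=0$, $\delta=\epsilon$, and our construction gives $\Phi^\pm=q(1,\pm i)^{\mathrm T}$ at $s=0$. For $|\nu_1|<b$, variation of constants yields
\[
\upsilon^+(0)-\upsilon^-(0)=-\epsilon^6\int_\R\frac{\e^{-(i+\nu)t}\,dt}{\cosh^{\kappa+6}(\epsilon t)}
=-2^{\kappa+5}\epsilon^5\,\frac{\Gamma(3+\kappa+\alpha_+)\Gamma(3-\alpha_+)}{\Gamma(\kappa+6)}.
\]
By the reflection formula, this agrees with \eqref{eq:exact} for
\[
S_+=\pi i\,\e^{-i\pi\kappa/2}(2\epsilon)^{\kappa+5}\frac{\Gamma(\alpha_++\kappa+3)}{\Gamma(\kappa+6)\,\Gamma(\alpha_+-2)}.
\]
If $b\notin\Z$, this function has poles that tend to $0$ in the direction $\arg\epsilon=-\pi/2$. Its series therefore diverges, and the sector of summation cannot be extended past that direction.
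\end{remark}

\subsection{A summary of the approach}
In a non-real direction of time, the eigenvalues $\pm i$ become hyperbolic. Each equilibrium $E^\pm$ then has a two-dimensional invariant manifold, whose orbits are labelled by one complex number. The monodromy around $E^\pm$ acts on this number by an affine map, and $m^\pm$ is its fixed point. This gives \eqref{eq:exact}.

The system depends only on $\delta^2$, so the construction can also be made with $-\delta$. For real $\delta$ we thus have two descriptions of the same monodromy. Comparing them to first order gives summability. To prove resurgence we compare them to all exponential orders. A triangular factorization of formal maps expresses each description through the other. This produces algebras of functions that are closed under the Stokes phenomenon, and such closure forces endless continuation of the Borel transforms.

\subsection{Discussion}
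Several ingredients come from the theory of unfolded saddle-nodes. The solution behind $m^0$ is the unfolded center manifold of Klime\v s \cite{Kl}. That paper also contains the domains of Section \ref{sec:manifolds}, the interpretation as an intersection of two Hadamard--Perron manifolds, and the exponential closeness of the two determinations of this solution. The relation between separatrices and sectorial center manifolds was studied by Glutsyuk \cite{Gl}. In the plane, the affine map goes back to Martinet and Ramis \cite{MR} and was unfolded in \cite{Ro,RT}. Christopher and Rousseau \cite{CR} and Lambert and Rousseau \cite{LR} deduced summability from the comparison of $\delta$ with $-\delta$, for parabolic germs and for linear systems. The passage from Stokes phenomena to the continuation of Borel transforms is a basic principle of resurgence theory \cite{Ec,Vo,CNP}. Factorizations in graded groups are linked to resurgence in \cite{KS}.

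In splitting problems, resurgence is usually proved for the inner equation, in its time variable; see for instance \cite{GS}. Resurgence in the small parameter was studied by Sauzin \cite{Sa} for the rapidly forced pendulum. To our knowledge, Theorems \ref{thm:exact} and \ref{thm:res} are new. We do not treat resurgence in $\delta$ for fixed $\nu\neq0$, nor the bifurcations of higher co-dimension in \cite{K2}.

\subsection{Overview}
Section \ref{sec:manifolds} constructs the two-dimensional manifolds. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, Theorem \ref{thm:res} in Section \ref{sec:res}, and Corollary \ref{cor} in Section \ref{sec:cor}. Appendix \ref{app} derives the form of the equations used throughout.

\section{The prepared system: Two-dimensional invariant manifolds}\label{sec:manifolds}
We identify the signs $\pm$ with $\pm1$. Vectors in $\C^2$ are written $u=u_+e_++u_-e_-$, with norm $|u_+|+|u_-|$. Put $X=x-x_0$ and $P=X^2-\delta^2$. The next lemma is proved in Appendix \ref{app}.

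\begin{lemma}\label{lem:prep}
There are a vector $\phi=O(|(x,\mu,\nu)|^3)$ and a matrix $V$, analytic in $(x,\mu,\nu)$, such that the substitution $(y,z)^{\mathrm T}=\phi+P^2Vu$ turns the equation for invariant graphs into
\begin{equation}\label{eq:prep}
P\frac{du}{dX}=\Lambda u+P\,h(X,u,\delta^2,\nu),\qquad \Lambda=\diag(\Lambda_+,\Lambda_-),\quad \Lambda_j=\lambda_j-(\kappa_j+4)X.
\end{equation}
The function $h$ is holomorphic and bounded for $|u_\pm|<3$ and small $(X,\delta^2,\nu)$. The columns of $V$ are $(1,\pm i)^{\mathrm T}$ at the origin and are complex conjugate for real arguments. The graph of $\phi$ passes through $E^\pm$, tangent to the eigenvector of the small eigenvalue.
\end{lemma}

Let $X=-\delta\tanh(\delta t)$, so that $\dot X=P=-\delta^2/\cosh^2(\delta t)$. Then \eqref{eq:prep} becomes
\begin{equation}\label{eq:ode}
\dot u=\Lambda u+P\,h(X,u).
\end{equation}
This equation is even in $\delta$. It has period $2T$, where $T=i\pi/(2\delta)$, and $X$ has poles at the odd multiples of $T$.

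\subsection{The domain}
Put $\eta=\chi/3$. We first choose $R$ large and then $\delta_0\ll 1/R$. In this section, constants $C$ do not depend on $R$. For $\delta\in\Sigma$ let
\[
I=\{\theta\in(-\pi+\eta,-\eta):|\theta+\arg\delta|<\tfrac\pi2-\eta\},\qquad \mathcal C=\{\tau\e^{i\theta}:\tau>0,\ \theta\in I\}.
\]
The interval $I$ has length $\pi-2\eta-|\arg\delta-\frac\pi2|>\eta$. Let $J=\{t\in\R T:|t|<|T|-R\}$. We call the lines $t'+\R\e^{i\theta}$ with $t'\in J$ and $\theta\in I$ \emph{admissible}, and denote their union by $D$. This set is open and star-shaped. The segment $J$ divides it into the convex sets
\[
D^\pm=J\mp\mathcal C ,
\]
and $X\to\pm\delta$ at infinity in $D^\pm$.

Let $r(t)$ be the distance from $t$ to the poles. Since $|\cosh\delta t|\ge\frac2\pi|\delta|r(t)$, we have $|P|\le C/r^2$ and $|X|\le|\delta|+C/r$. An admissible line meets $\R T$ at an angle of at least $\eta$, so
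$r(t'+\tau\e^{i\theta})\ge\sin(\eta/2)(|\tau|+|T|-|t'|)$. Hence $|X|\le C/R$ on $D$, and
\begin{equation}\label{eq:length}
\int_{[0,t']}|P||dt|+\int_{t'+\R\e^{i\theta}}|P||dt|\le\frac{C}{|T|-|t'|}\le\frac CR .
\end{equation}
A point with $|\delta t|\le\sin\eta$ lies on an admissible line with $|\delta t'|\le1$. For such lines the bound in \eqref{eq:length} is $O(\delta)$.

The solution of $\dot Y_j=\Lambda_jY_j$ on $D$ with $Y_j(0)=1$ is $Y_j=\e^{\lambda_jt}\cosh^{\kappa_j+4}(\delta t)$. With the principal power,
\begin{equation}\label{eq:Y}
Y_\pm(\pm t)=\e^{2\delta(\alpha_\pm-2)t}\Big(\frac{1+\e^{2\delta t}}2\Big)^{\kappa_\pm+4},\qquad t\in D^+ .
\end{equation}

\subsection{The manifolds}
For power series in $q$ we use the algebra norm $\|\sum a_kq^k\|=\sum|a_k|$. The map $\Psi\mapsto h(X,\Psi)$ is bounded and Lipschitz on the ball $\|\Psi\|\le2$, and so are the maps defined by the derivatives of $h$.

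\begin{proposition}\label{prop:Psi}
For $j=\pm$ there is a series $\Psi^j(t,q)=\sum_{k\ge0}\psi^j_k(t)q^k$, with coefficients holomorphic in $t\in D$, $\delta\in\Sigma$ and $|\nu|<\delta_0$, such that:
\begin{enumerate}
\item For every constant $c$, $\Psi^j(t,cY_j(t))$ solves \eqref{eq:ode} where $|cY_j|<1$.
\item $\|\Psi^j(t,\cdot)-qe_j\|\le\frac1{16}$ on $D$. For $|\delta t|\le\sin\eta$ this norm is $O(\delta)$.
\item The constant term $\psi_0:=\psi_0^j$ does not depend on $j$. The $j$th component $\psi^j_{1,j}$ of $\psi_1^j$ equals $1$ at $t=0$ and has derivative $O(P)$.
\end{enumerate}
Different choices of $\chi$ and $R$ give analytic continuations of the same functions.
\end{proposition}

\begin{proof}
Fix $j$ and drop it as a superscript. Write $h_{k,l}$ for the $l$th component of the coefficient of $q^k$ in $h(X,\Psi)$. Property (1) amounts to
\begin{equation}\label{eq:coeff}
\dot\psi_{k,l}=\omega\psi_{k,l}+Ph_{k,l},\qquad\omega=\Lambda_l-k\Lambda_j .
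\end{equation}
Put $w=l-kj$. We have $w=0$ only for $(k,l)=(1,j)$, and then $\omega=0$. Otherwise $|w|\ge(1+k)/3$. Since $\Lambda_\pm\mp i$ is as small as we wish on $D$, we may assume $|\omega-iw|\le\frac12|w|\sin\eta$. Thus, for $w\ne0$,
\begin{equation}\label{eq:hyp}
\operatorname{sign}(w)\re(\omega\e^{i\theta})\ge\tfrac12|\sin\theta|,\qquad-\pi+\eta\le\theta\le-\eta .
\end{equation}
We solve the integral equations
\[
\psi_{1,j}(t)=1+\int_0^tPh_{1,j}\,dt',\qquad
\psi_{k,l}(t)=\int_\infty^t\exp\Big(\int_{t'}^t\omega\Big)Ph_{k,l}\,dt'\quad(w\neq0).
\]
The second integral comes from infinity along an admissible line, in $D^+$ if $w<0$ and in $D^-$ if $w>0$. By \eqref{eq:hyp} the integrand decays exponentially in that convex set. The integral is therefore independent of the path and holomorphic in $(t,\delta,\nu)$. On an admissible line through $t$ the kernel has modulus at most $1$.

By \eqref{eq:length}, the right hand sides now define a contraction of the ball $\sup_D\|\Psi-qe_j\|\le\frac1{16}$, with Lipschitz constant $C/R$. The same estimate gives the bound $O(\delta)$ in (2). The equations with $k=0$ are closed and do not involve $j$, which gives (3). The contraction also works on a single admissible line through $0$, and this gives the last claim.
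\end{proof}

The next lemma shows that $\Psi^\pm$ contains all solutions that stay small on the way to $E^\pm$.

\begin{lemma}\label{lem:unique}
Let $\mathcal U\subset D^\pm$ be open, convex and nonempty, with $\mathcal U\mp\mathcal C\subset\mathcal U$. If $u$ solves \eqref{eq:ode} on $\mathcal U$ and $|u|\le\frac14$, there is a unique constant $c$ such that $|cY_\pm|<\frac12$ and $u=\Psi^\pm(t,cY_\pm)$ on $\mathcal U$. If $u$ depends holomorphically on parameters, so does $c$.
\end{lemma}

\begin{proof}
Take the sign $+$ and $t_0\in\mathcal U$. By Proposition \ref{prop:Psi}(2) and contraction, the equation $\Psi^+_+(t_0,q)=u_+(t_0)$ has a unique solution in $|q|\le\frac12$. It satisfies $|q|\le\frac5{16}$ and is holomorphic in the data. Put $c=q/Y_+(t_0)$.

On a ray $t_0-\e^{i\theta}\R_+$ with $\theta\in I$, the function $|Y_+|$ decreases exponentially and $|Y_-|$ increases exponentially. The difference $v=u-\Psi^+(t,cY_+)$ is bounded there, and $v_+(t_0)=0$. Integrating $v_+$ from $t_0$ and $v_-$ from infinity gives $\sup|v|\le CR^{-1}\sup|v|$, so $v=0$. The two solutions therefore agree near $t_0$. Hence $c$ is locally constant in $t_0$, and so constant.
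\end{proof}

\section{Monodromy: The exact formula}\label{sec:exact}
\subsection{The Stokes coefficients}
Let $\mathcal U^\pm=D^\pm\cap(D^\pm\mp2T)$. If $\theta_*$ is the midpoint of $I$ and $R'=3R/\sin(\eta/2)$, then $\mathcal U^\pm$ contains $\pm t_*$, where
\[
t_*=-T-R'\e^{i\theta_*}.
\]
By periodicity, $\psi_0(t\pm2T)$ solves \eqref{eq:ode} on $\mathcal U^\pm$. Lemma \ref{lem:unique} gives holomorphic functions $K_\pm(\delta,\nu)$ with
\begin{equation}\label{eq:K}
\psi_0(t\pm2T)=\Psi^\pm(t,K_\pm Y_\pm(t)),\qquad |K_\pm Y_\pm(t)|<\tfrac12,\qquad t\in\mathcal U^\pm .
\end{equation}
We define $S_\pm$ by
\begin{equation}\label{eq:S}
K_\pm=\pm\delta^{-4}\mathcal E_\pm S_\pm .
\end{equation}
By \eqref{eq:Y}, $|Y_\pm(\pm t_*)|$ is comparable to $|\delta^4/\mathcal E_\pm|$, uniformly in $\delta\in\Sigma$ and $\nu$. Hence $S_\pm$ is bounded. More precisely,
\begin{equation}\label{eq:Ssize}
|S_\pm|\asymp|K_\pm Y_\pm(\pm t_*)|\asymp|\psi_0(\pm t_*\pm2T)-\psi_0(\pm t_*)| .
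\end{equation}

\subsection{The one-dimensional manifolds}
In this subsection $\delta$ is real, of either sign, and $\nu$ is complex. The disc $B=\{|\delta t|\le\frac12\}$ lies in $D$, as one sees from $\theta=-\pi/4$ or $\theta=-3\pi/4$.

Put $\xi=\e^{\pm2\delta t}$. Then $X=\pm\delta(1-\xi)/(1+\xi)$ and $P=-4\delta^2\xi/(1+\xi)^2$, and \eqref{eq:ode} reads
\[
\big(\pm2\delta\xi\partial_\xi-\diag(\lambda_+,\lambda_-)\big)u=O(\delta)u+Ph .
\]
The divisors satisfy $|\pm2n\delta-\lambda_l|\ge\frac12$. By contraction there is a unique small solution $u^\pm=O(\delta^2)$ among the power series in $\xi$ that vanish at $0$ and converge absolutely for $|\xi|\le\frac12$. It is $2T$-periodic on the half-plane $\Pi^\pm=\{|\e^{\pm2\delta t}|<\frac12\}$ and holomorphic in $X$ at $X=\pm\delta$. By Lemma \ref{lem:prep}, $m^\pm=\phi+P^2Vu^\pm$.

\begin{proposition}\label{prop:sep}
The solution $u^\pm$ continues to $B$. On $B$ and on $\Pi^\pm\cap D^\pm$,
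\[
u^\pm(t)=\Psi^\pm(t,c_\pm Y_\pm(t)),\qquad c_\pm=\frac{K_\pm}{1-\e^{2\pi i\alpha_\pm}} .
\]
\end{proposition}

\begin{proof}
Take the sign $+$. By Lemma \ref{lem:unique}, $u^+=\Psi^+(t,cY_+)$ on $\Pi^+\cap D^+$ for some $c$. Periodicity of $u^+$ and \eqref{eq:K} give
\[
\Psi^+(t+2T,cY_+(t+2T))-\Psi^+(t+2T,0)=\Psi^+(t,cY_+(t))-\Psi^+(t,K_+Y_+(t)).
\]
By \eqref{eq:Y}, $Y_+(t+2T)=\e^{2\pi i\alpha_+}Y_+(t)$. Divide the $+$ component by $Y_+(t)$ and let $t\to\infty$ on the ray $t_*-\e^{i\theta_*}\R_+$. There $Y_+$ and $P$ decay exponentially. By Proposition \ref{prop:Psi}, $\psi^+_{1,+}(t)$ and $\psi^+_{1,+}(t+2T)$ have the same nonzero limit. We obtain $c\,\e^{2\pi i\alpha_+}=c-K_+$, so $c=c_+$.

Since $S_+$ is bounded, \eqref{eq:S} gives $|c_+|\le\e^{-3/(2|\delta|)}$ for both signs of $\delta$. Hence $|c_+Y_+|\le\e^{-1/(2|\delta|)}$ on $B$. The formula thus defines a solution on $B$, which agrees with $u^+$ on the nonempty convex set $B\cap\Pi^+$.
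\end{proof}

\subsection{Comparing $\delta$ with $-\delta$}
A tilde denotes the object obtained by replacing $\delta$ with $-\delta$ at fixed $t,q,\nu$. It is defined for $-\delta\in\Sigma$, and it belongs to the same equation \eqref{eq:ode}. For $\delta>0$ we have $-\delta=\e^{i\pi}\delta$, $\wt T=-T$, $\wt\Pi^\pm=\Pi^\mp$ and $\wt u^\pm=u^\mp$.

\begin{lemma}\label{lem:close}
For $\delta\in(0,\delta_0)$, $|\nu|<\delta_0$ and $|\delta t|\le\frac14$,
\[
\|\Psi^\pm(t,\cdot)-\wt\Psi^\pm(t,\cdot)\|=O(\e^{-1/(16\delta)}),\qquad S_\pm-\wt S_\pm=O(\e^{-1/(32\delta)}).
\]
\end{lemma}

\begin{proof}
Let $N=\sup_{B}\e^{-|t|/4}\|\Psi^j(t,\cdot)-\wt\Psi^j(t,\cdot)\|$, and subtract the two versions of \eqref{eq:coeff}. For $w\ne0$, integrate from $\partial B$ along the vertical segment on which \eqref{eq:hyp} bounds the kernel by $\e^{-|t-t'|/2}$. For $w=0$, integrate radially from $0$, where the difference vanishes. Since $P=O(\delta^2)$ on $B$, we find $N\le\e^{-1/(8\delta)}+C\delta^2N$. This proves the first estimate.

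Next, $\wt\alpha_\pm=-\alpha_\pm-\kappa_\pm$, so that
\[
c_\pm=\pm\frac{\delta^{-4}\mathcal E_\pm S_\pm}{1-\e^{2\pi i\alpha_\pm}},\qquad
\wt c_\pm=\mp\frac{\delta^{-4}\mathcal E_\pm\wt S_\pm}{1-\e^{2\pi i(\alpha_\pm+\kappa_\pm)}}.
\]
Put $S=(S_+,S_-)^{\mathrm T}$ and $\mathcal E=\diag(\mathcal E_+,\mathcal E_-)$. Proposition \ref{prop:sep}, for $\delta$ and for $-\delta$, gives
\[
\delta^4(u^+-u^-)(0)=Z\mathcal ES=\wt Z\mathcal E\wt S .
\]
Up to $O(\e^{-1/\delta})$, the columns of $Z$ are $\psi^\pm_1(0)$ and those of $\wt Z$ are $\wt\psi_1^\pm(0)$. By the first estimate, $\wt Z^{-1}Z=\mathrm{Id}+O(\e^{-1/(16\delta)})$. Since $\lambda_++\lambda_-$ vanishes at the origin, $|\mathcal E_+/\mathcal E_-|^{\pm1}\le\e^{1/(32\delta)}$ for small $\delta_0$. The second estimate follows from $\wt S=\mathcal E^{-1}\wt Z^{-1}Z\mathcal ES$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:exact}}\label{sec:complete}
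For small $s$ put $t=-\delta^{-1}\operatorname{artanh}s$, so that $X=\delta s$ and $|\delta t|\le\min(\sin\eta,\frac14)$. With $\phi$ and $V$ evaluated at $x=x_0+\delta s$, define
\begin{equation}\label{eq:defs}
\begin{aligned}
m^0&=\phi+\delta^4(1-s^2)^2V\psi_0(t),\\
\Phi^\pm&=(1-s^2)^2V\big[\Psi^\pm\big(t,(1-s^2)^{-2-\kappa_\pm/2}q\big)-\psi_0(t)\big].
\end{aligned}
\end{equation}
Since $Y_\pm(t)=(\frac{1-s}{1+s})^{\lambda_\pm/(2\delta)}(1-s^2)^{-2-\kappa_\pm/2}$, Proposition \ref{prop:sep} gives \eqref{eq:exact}. Let $v_\pm$ be the columns of $V$ at $x=x_0$. The estimate of $\Phi^\pm$ then follows from Proposition \ref{prop:Psi}(2).

Let $f(s,\delta)$ be one of $S_\pm,m^0,\Phi^\pm$. The change $(s,\delta)\mapsto(-s,-\delta)$ preserves $t$ and $X$. By Lemma \ref{lem:close}, the bounded function $f(s,\delta)-f(-s,-\delta)$ on $\Sigma\cap(-\Sigma)$ is $O(\e^{-c/|\delta|})$ on both real half-axes. The two-constants theorem, applied in the annuli $r/2<|\delta|<2r$, extends this bound to closed subsectors, with a smaller $c>0$.

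We now use the Ramis--Sibuya theorem \cite{Bal,Lo}: bounded holomorphic functions with values in a Banach space, defined on sectors that cover a punctured disc and with differences $O(\e^{-c/|\delta|})$ on the overlaps, have a common Gevrey-$1$ expansion. It shows that $f$ is a $1$-sum, and that its series at $s=0$ is even in $\delta$.

In particular $\Phi^\pm=q(v_\pm+O(\delta^2))$ at $s=0$. With $Q_\pm=S_\pm\mathcal E_\pm$ we get
\[
m^+(x_0)-m^-(x_0)=Q_+(v_++O(\delta^2))+Q_-(v_-+O(\delta^2)).
\]
For real parameters the left hand side is real and $v_-=\overline{v_+}$. Hence $Q_-=\overline{Q_+}(1+O(\delta^2))$, which gives \eqref{eq:uniform}. \qed

\section{Resurgence}\label{sec:res}
From now on the parameters lie on the curve \eqref{eq:curve}, with $\epsilon$ complex. Thus $\delta=\epsilon+O(\epsilon^3)$ and $\lambda_\pm=\pm i+O(\epsilon)$. Put
\[
\rho=\e^{-\pi/(2\epsilon)},\qquad\Delta=\diag(\rho,\rho^{-1}).
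\]
Let $\mathcal O$ be the algebra of germs at $0$ of functions on $-\frac\pi2<\arg\epsilon<\frac{3\pi}2$ that are holomorphic and $O(|\epsilon|^{-C})$ on each closed subsector. The radius and $C$ may depend on the subsector. Let $\wt{\mathcal O}$ be the same algebra for the opposite sector.

\subsection{A criterion for resurgence}
For $f\in\mathcal O$ or $f\in\wt{\mathcal O}$ and large $\xi_0>0$, let
\[
\mathcal If(\tau)=\frac1{2\pi i}\int_{\xi_0}^{\infty\e^{i\theta}}f(1/\xi)\e^{\tau\xi}d\xi,\qquad\tfrac\pi2<\arg\tau+\theta<\tfrac{3\pi}2 .
\]
As $\theta$ varies, this defines a holomorphic function on $0<\arg\tau<3\pi$ if $f\in\mathcal O$, and on $-\pi<\arg\tau<2\pi$ if $f\in\wt{\mathcal O}$. Hence
\[
\check f(\tau)=\mathcal If(\tau)-\mathcal If(\e^{2\pi i}\tau)
\]
is holomorphic in the upper half-plane in the first case and in the lower half-plane in the second. This is the usual inverse Laplace integral. If $f$ has a Gevrey-$1$ expansion, $\check f$ continues its Borel transform \cite{Bal}.

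\begin{lemma}\label{lem:crit}
Let $\mathcal R\subset\mathcal O$ and $\wt{\mathcal R}\subset\wt{\mathcal O}$ have the following property. For each $f$ in one of the two sets, each real half-axis and each $n$, there are finitely many $f_k$, $k\in\Z$, in the other set such that
\begin{equation}\label{eq:closed}
f=\sum_kf_k\,\e^{-k\pi/(2|\epsilon|)}+O(\e^{-n/|\epsilon|})
\end{equation}
on that half-axis. Then every $\check f$ continues analytically along all paths in $\C\setminus\frac\pi2\Z$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal R$ and $\tau_0\in\R_+\setminus\frac\pi2\Z$, and use \eqref{eq:closed} on $\R_+$ with $n>\tau_0$. Integration with $\theta=0$ gives
\[
\mathcal If(\tau)=\sum_k\mathcal If_k(\tau-\tfrac{k\pi}2)+g(\tau),
\]
with $g$ holomorphic for $\re\tau<n$. This holds first for $\re\tau\ll0$, and then for all non-real $\tau$ with $\re\tau<n$, all arguments being taken in $(0,2\pi)$.

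Let $\tau$ cross the real axis downwards at $\tau_0$. The term $\mathcal If(\e^{2\pi i}\tau)$ continues to the value of this expression in the lower half-plane. The term $\mathcal If(\tau)$ continues through the right hand side, where the arguments of the terms with $k\pi/2<\tau_0$ become negative. Subtracting, we see that $\check f$ continues to
\[
\sum_{k\pi/2<\tau_0}\check f_k(\tau-\tfrac{k\pi}2),
\]
which is holomorphic in the whole lower half-plane. The cases $\tau_0<0$ and $f\in\wt{\mathcal R}$ follow by symmetry.

Thus a finite sum of translates by $\frac\pi2\Z$ of functions $\check f$ on one half-plane continues, across any interval of $\R\setminus\frac\pi2\Z$, to such a sum on the other half-plane. Any path is covered by finitely many steps of this kind.
\end{proof}

\subsection{A formal normal form}
To find such sets $\mathcal R$ and $\wt{\mathcal R}$, we need a full formal neighbourhood of $\psi_0$. Let $q=(q_+,q_-)$ and $Y=\diag(Y_+,Y_-)$. We give the monomial $q_+^kq_-^ne_l$ the \emph{weight}
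\[
w=l-k+n ,
\]
and write $g^0$ for the part of weight zero of a formal map $g$. Products of maps denote compositions. The conjugation $g\mapsto\Delta g\Delta^{-1}$ multiplies the terms of weight $w$ by $\rho^w$.

For a commutative ring $A$, let $\mathcal G_\pm(A)$ consist of the maps $g\in A[[q]]^2$ whose weights all satisfy $\pm w\ge0$ and for which $Dg^0(0)$ is invertible. A map in $\mathcal G_+$ may have a constant term. However, it is polynomial in $q_+$ at each order in $q_-$, and its second component is divisible by $q_-$. It follows that $\mathcal G_+(A)$ is a group, in which each coefficient of a composition involves only finitely many coefficients of the factors. The map $g\mapsto g^0$ is a homomorphism. The same holds for $\mathcal G_-(A)$.

We call a function of $(t,\epsilon)$ \emph{moderate} if it is bounded by $|\epsilon|^{-C}\e^{C|\epsilon t|}$ for some $C$.

\begin{lemma}\label{lem:two}
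There is a formal solution $\Psi(t,q)=\sum\psi_{kn}(t)q_+^kq_-^n$ of
\[
\partial_t\Psi+D_q\Psi\,\Lambda q=\Lambda\Psi+Ph(X,\Psi)
\]
that restricts to $\Psi^\pm$ on the two axes, and for which $\mathcal H:=\Psi(0,\cdot)$ satisfies $\mathcal H^0=\id$. For each $n$ and $\chi$, the sums $\sum_k|\psi_{kn}|$ and $\sum_k|\psi_{nk}|$ are moderate on $D$, provided $R$ is large and $\epsilon$ is small. The coefficients of $\mathcal H$ belong to $\mathcal O$.
\end{lemma}

\begin{proof}
Put $\varpi=|\delta|+1/r(t)$. On $D$ we have $\varpi\le C/R$, $|P|\le C\varpi^2$ and $|\Lambda_\pm\mp i|\le C\varpi$. Let $\ell(t)$ be the distance from $0$ to $t$ in $D$ for the metric $\varpi|dt|$. Following $J$ and then an admissible line, we find $\ell(t)\le C(\log|\epsilon|^{-1}+|\epsilon t|)$. So $\e^{L\ell}$ is moderate for every $L$.

We construct $\Psi_n=\sum_k\psi_{kn}q_+^k$ by induction, with $\Psi_0=\Psi^+$ and $\|\Psi_n\|=O(\e^{L\ell})$ for some $L=L(n)$. For $n\ge1$ the equation is linear:
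\[
\partial_t\Psi_n=(\Lambda-\Lambda_+q_+\partial_{q_+}-n\Lambda_-)\Psi_n+Ph_u(X,\Psi^+)\Psi_n+Pg_n .
\]
Here $g_n$ is a polynomial in $\Psi_1,\dots,\Psi_{n-1}$ with bounded coefficients. A term of weight $w$ has the rate $\omega=iw+O((1+k+n)\varpi)$. We use the norm $\sup_D\e^{-L\ell}\|\Psi_n\|$.

The two terms with $w=0$ are integrated from $t=0$, with the initial values prescribed by $\mathcal H^0=\id$, and with $\omega$ treated as part of the perturbation. On paths whose length tends to $\ell(t)$, the integral $\int\varpi\e^{L\ell}|dt|$ is at most $\e^{L\ell(t)}/L$ in the limit. These terms therefore contribute $C_n/L$ to the Lipschitz constant.

For $w\neq0$ we have $1+k+n\le C_n|w|$, so \eqref{eq:hyp} holds for large $R$. We integrate from infinity as in Proposition \ref{prop:Psi}. On an admissible line, $\ell(t')\le\ell(t)+C|t-t'|/R$. For $R\gg L$ the kernel absorbs this growth, and these terms contribute $C/R^2$.

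We get a contraction by taking first $L$ and then $R$ large. The same construction can start from $\Psi^-$. The same estimate, on one admissible line through $0$, shows by induction on $k+n$ that each $\psi_{kn}$ is unique for small $\epsilon$. Hence the two constructions agree, and the coefficients do not depend on $\chi$ and $R$.
\end{proof}

\subsection{The monodromy maps}
\begin{lemma}\label{lem:mon}
There are $\mathcal S_\pm\in\mathcal G_\pm(\mathcal O)$ such that the maps $\mathcal M_\pm=\Delta^{\pm1}\mathcal S_\pm\Delta^{\pm1}$ satisfy $\mathcal M_\pm(0)=K_\pm e_\pm$ and
\begin{equation}\label{eq:mon}
\Psi(t\pm2T,Y(t\pm2T)p)=\Psi(t,Y(t)\mathcal M_\pm(p)).
\end{equation}
The identity is formal in $p_\mp$. Each order holds for small $\epsilon$ and for $p_\pm$ in any bounded set, once $t$ is far enough out in $\mathcal U^\pm$.
\end{lemma}

\begin{proof}
Take the sign $+$ and work to a fixed order in $q_-$. Let $\mathcal J(t,q_+)=\det D_q\Psi(t,q_+,0)$ for $t\in D^+$ and $|q_+|\le\frac12$. Along $q_+=p_+Y_+(t)$, the matrix $D_q\Psi\,Y$ solves the variational equation, so $\dot{\mathcal J}=P\operatorname{tr}(h_u)\mathcal J$. Towards infinity on an admissible line, $q_+$ decays exponentially, and Lemma \ref{lem:two} gives $\mathcal J(t,q_+)-\mathcal J(t,0)\to0$. Also $|\mathcal J(t,0)-1|\le\frac14$ by Proposition \ref{prop:Psi}. By \eqref{eq:length}, $|\mathcal J|$ is therefore bounded above and below.

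For $t\in\mathcal U^+$ and $|q_+|\le\frac18$ we solve
\[
\Psi(t+2T,q)=\Psi(t,\mathcal T_t(q)).
\]
For $q_-=0$, the left hand side is the initial value of a solution of norm at most $\frac14$ on $t-\mathcal C$. Lemma \ref{lem:unique} then gives $\mathcal T_t(q_+,0)$, on the $q_+$-axis and of modulus at most $\frac12$. The higher orders in $q_-$ are found recursively by inverting $D_q\Psi$ at this point. They are holomorphic in $(q_+,\epsilon)$ and moderate.

Put $\mathcal M_+=Y(t)^{-1}\mathcal T_tY(t+2T)$. Both sides of \eqref{eq:mon} solve \eqref{eq:ode}, so $\mathcal M_+$ does not depend on $t$. By \eqref{eq:K}, $\mathcal M_+(0)=K_+e_+$.

The coefficient of $q_+^kq_-^ne_l$ in $\mathcal T_t$ is that of $\mathcal M_+$ times $Y_l(t)Y_+(t+2T)^{-k}Y_-(t+2T)^{-n}$. If $w<0$, this factor grows at least like $\e^{\frac12\im t}$ as $t\to\infty$ in $\mathcal U^+$. Since $\mathcal T_t$ is moderate, the coefficient vanishes. So $\mathcal M_+$ has only weights $w\ge0$. In particular it is polynomial in $p_+$ at each order, and \eqref{eq:mon} extends to the stated range by analytic continuation.

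Finally take $t=t_*$. Since $\e^{\lambda_lT}\rho^{-l}$ is analytic and nonzero at $\epsilon=0$, the matrices $Y(t_*)\Delta$ and $Y(t_*+2T)\Delta^{-1}$ and their inverses are $O(|\epsilon|^{-C})$. Hence $\mathcal S_+=\Delta^{-1}\mathcal M_+\Delta^{-1}$ has coefficients in $\mathcal O$. By the bounds on $\mathcal J$, its triangular linear part is invertible over $\mathcal O$.
\end{proof}

The construction with $-\delta$ gives $\wt{\mathcal H}$ and $\wt{\mathcal M}_\pm=\Delta^{\mp1}\wt{\mathcal S}_\pm\Delta^{\mp1}$, with $\wt{\mathcal S}_\pm\in\mathcal G_\pm(\wt{\mathcal O})$.

\subsection{Closure under the Stokes phenomenon}
Let $\mathcal R\subset\mathcal O$ be the algebra generated by
\begin{itemize}
\item the coefficients of $\mathcal H$, $\mathcal S_\pm$ and $\mathcal S_\pm^{-1}$;
\item the functions $\delta^{\kappa_\pm}$;
\item all convergent power series in $\epsilon$ and the entries of $\mathcal H(0)$ and $D\mathcal H(0)-\mathrm{Id}$, which are $O(\epsilon)$.
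\end{itemize}
Define $\wt{\mathcal R}\subset\wt{\mathcal O}$ in the same way from $-\delta$.

\begin{proposition}\label{prop:closed}
The algebras $\mathcal R$ and $\wt{\mathcal R}$ satisfy the hypothesis of Lemma \ref{lem:crit}.
\end{proposition}

\begin{proof}
The change $(\epsilon,\nu_1)\mapsto(-\epsilon,-\nu_1)$ exchanges the two constructions, so it suffices to treat $\epsilon>0$. Let $\mathcal B_0$ be the algebra of germs of functions of $\epsilon>0$ that are $O(\epsilon^{-C})$ for some $C$, and let $\mathcal B=\varprojlim\mathcal B_0/\rho^n\mathcal B_0$. This ring is $\rho$-adically complete, and $\rho$ is not a zero divisor in it. Let $\mathcal K$ be the closure of the image of $\mathcal R[\rho]$ in $\mathcal B$. We show that the generators of $\wt{\mathcal R}$ lie in $\mathcal K[\rho^{-1}]$. This gives \eqref{eq:closed} for all $f\in\wt{\mathcal R}$.

The maps $g\in\mathcal B[[q]]^2$ with $g(0)\equiv0\bmod\rho$ and $Dg(0)$ invertible form a group, since compositions converge $\rho$-adically. Both $\mathcal H(0)$ and $\wt{\mathcal H}(0)$ are congruent to $u^+(0)$ modulo $\rho$, by Proposition \ref{prop:sep}. We subtract the constant $\psi_0(0)$ from $\mathcal H$ and $\wt{\mathcal H}$ in Steps 1--3. They then belong to this group, and $\mathcal H^0=\wt{\mathcal H}^0=\id$ still holds.

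\emph{Step 1: reduction to weight zero.} For $j=\pm$ consider the map
\[
W\mapsto\mathcal S_j\,(\Delta^{2j}W\Delta^{-2j})\,(\mathcal S_j^0)^{-1}
\]
on $\{W\in\mathcal G_j(\mathcal B):W^0=\id\}$. It multiplies differences by at least $\rho^2$. So it has a fixed point $W$, and iteration from $\id$ shows that $W$ has coefficients in $\mathcal K$. Then $U_j=\Delta^jW\Delta^{-j}$ satisfies
\[
U_j\in\mathcal G_j(\mathcal K),\qquad U_j^0=\id,\qquad U_j\equiv\id\bmod\rho,\qquad\mathcal M_jU_j=U_j\mathcal M_j^0 .
\]
The same argument for $\wt{\mathcal M}_j^{-1}=\Delta^j\wt{\mathcal S}_j^{-1}\Delta^j$ gives $\wt U_j\in\mathcal G_j(\mathcal B)$ with the corresponding properties. On the $q_j$-axis, $\mathcal M_j$ is affine with slope divisible by $\rho^2$, so it has only one fixed point there. Both $U_j(0)$ and, by periodicity of $u^j$, the point $c_je_j$ are fixed. Hence $U_j(0)=c_je_j$, and likewise $\wt U_j(0)=\wt c_je_j$.

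\emph{Step 2: the two descriptions of the monodromy.} Translation by $2jT$ in the half-plane $\Pi^j$ acts on the solutions close to $u^j$. We identify these solutions with their values at $t=0$, reached along the real axis. By Lemma \ref{lem:mon} for $\delta$ and for $-\delta$, the Taylor series of this action at $u^j(0)$ is
\[
\mathcal H\mathcal M_j\mathcal H^{-1}=\wt{\mathcal H}\wt{\mathcal M}_{-j}\wt{\mathcal H}^{-1}.
\]
Here $\mathcal H$ is expanded at $c_je_j$ and $\wt{\mathcal H}$ at $\wt c_{-j}e_{-j}$. By Lemma \ref{lem:two}, the coefficients of these expansions are convergent series in $c_j$ and $\wt c_{-j}$. Since $c_j,\wt c_{-j}\in\rho\mathcal B_0$, Taylor's formula shows that they agree in $\mathcal B$ with the $\rho$-adic sums.

Therefore $N_j=(\wt{\mathcal H}\wt U_{-j})^{-1}\mathcal HU_j$ fixes the origin, and $N_j\mathcal M_j^0=\wt{\mathcal M}_{-j}^0N_j$. The linear parts of $\mathcal M_j^0$ and $\wt{\mathcal M}^0_{-j}$ are $\Delta^{2j}$ times invertible diagonal matrices. Suppose $N_j$ has terms of nonzero weight, and let $\gamma\,q_+^kq_-^ne_l$ be one of lowest degree. Comparing coefficients gives
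\[
\gamma\,(\rho^{2j(k-n)}\gamma_1-\rho^{2jl}\gamma_2)=0
\]
with units $\gamma_1,\gamma_2$. Since $k-n\ne l$, the bracket is a unit times a power of $\rho$, so $\gamma=0$. We conclude that
\begin{equation}\label{eq:compat}
\mathcal HU_+=\wt{\mathcal H}\wt U_-N_+,\qquad\mathcal HU_-=\wt{\mathcal H}\wt U_+N_-,\qquad N_\pm=N_\pm^0 .
\end{equation}
Composition on the right with $N_\pm$ preserves weights, so $(\wt{\mathcal H}N_\pm)^0=N_\pm$. Reducing \eqref{eq:compat} modulo $\rho$ and taking the part of weight zero gives $N_\pm\equiv\id$. Hence also $\wt{\mathcal H}\equiv\mathcal H\bmod\rho$.

\emph{Step 3: triangular factorization.} For $A\in\rho\mathcal B[[q]]^2$, let $A^>,A^0,A^<$ be its parts of positive, zero and negative weight, and put
\[
(\id+A^>)(\id+A^0)(\id+A^<)=\id+A+Q(A).
\]
If $A\equiv A'\bmod\rho^n$, then $Q(A)\equiv Q(A')\bmod\rho^{n+1}$. By contraction, every $g\equiv\id\bmod\rho$ has a unique factorization of this form. If $g$ has coefficients in $\mathcal K$, so do the iterates, and hence the factors. By \eqref{eq:compat},
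\[
U_-^{-1}U_+=(N_-^{-1}\wt U_+^{-1}N_-)\,(N_-^{-1}N_+)\,(N_+^{-1}\wt U_-N_+)
\]
is such a factorization. So the three factors have coefficients in $\mathcal K$. The same is then true of
\[
\wt{\mathcal H}N_+=\mathcal HU_+(N_+^{-1}\wt U_-N_+)^{-1}
\]
and of its part of weight zero, which is $N_+$. It follows that $\wt{\mathcal H}$, $N_-$ and $\wt U_\pm$ have coefficients in $\mathcal K$. Finally
\[
\wt{\mathcal M}_{-j}=\wt U_{-j}N_j\mathcal M_j^0N_j^{-1}\wt U_{-j}^{-1}
\]
lies in the group $\mathcal G_{-j}(\mathcal K[\rho^{-1}])$, and so does $\wt{\mathcal S}_{-j}$.

\emph{Step 4: the other generators.} We have $(\e^{i\pi}\delta)^{\kappa_\pm}=\e^{i\pi\kappa_\pm}\delta^{\kappa_\pm}\in\mathcal R$. The coefficients of $\wt{\mathcal H}-\mathcal H$ lie in $\mathcal K\cap\rho\mathcal B$. By Taylor's formula, every convergent series in $\epsilon$, $\wt{\mathcal H}(0)$ and $D\wt{\mathcal H}(0)-\mathrm{Id}$ therefore lies in $\mathcal K$.

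This proves \eqref{eq:closed} for $f\in\wt{\mathcal R}$. The relations \eqref{eq:compat} are symmetric in the two constructions, up to inverting $N_\pm$. By Step 1, $\wt U_\pm$ has coefficients in the closure of $\wt{\mathcal R}[\rho]$. Steps 3 and 4 with the roles exchanged thus give \eqref{eq:closed} for $f\in\mathcal R$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:res}}
The Ramis--Sibuya argument of Section \ref{sec:complete} applies along the curve \eqref{eq:curve}, for every $\chi$. This gives summability in all non-real directions. The sums in the upper directions are the functions of Theorem \ref{thm:exact}, and those in the lower directions are their counterparts for $(-s,-\delta)$.

By \eqref{eq:S} and Lemma \ref{lem:mon}, $S_\pm$ is the constant term of $\mathcal S_\pm$ times $\delta^{\kappa_\pm}$ and a convergent series in $\epsilon$. So $S_\pm\in\mathcal R$. The section $\{x=0\}$ corresponds to $t_0=\delta^{-1}\operatorname{artanh}(x_0/\delta)$, which is analytic at $\epsilon=0$. The solution map $\varphi(u,\epsilon)$ of \eqref{eq:ode} from $0$ to $t_0$ is therefore analytic at $(0,0)$, and
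\[
\Psi^\pm(t_0,Y_\pm(t_0)q)=\varphi(\Psi^\pm(0,q),\epsilon).
\]
By \eqref{eq:defs}, the components of $m^0$ and of the Taylor coefficients of $\Phi^\pm$ lie in $\mathcal R$. Resurgence now follows from Proposition \ref{prop:closed} and Lemma \ref{lem:crit}.

Finally, $m^0$ is an invariant graph. With $s=(\epsilon x_2-x_0)/\delta$, its expansion is uniform for small complex $x_2$ and can be differentiated. It is thus a formal invariant graph, and by uniqueness it is \eqref{eq:formal}. \qed

\section{Computing the distance: Proof of Corollary \ref{cor}}\label{sec:cor}
For real $\epsilon$, the time $t_0$ is real and $|\e^{\lambda_\pm t_0}|=1+O(\epsilon)$. The argument that gave \eqref{eq:uniform} now yields
\[
|S_-|=|S_+|(1+O(\epsilon)),\qquad d(\epsilon)=2|S_+|\,\epsilon^{-\re\kappa_+}\e^{-\pi/(2\epsilon)}(1+O(\epsilon)).
\]

Suppose that the series of $S_+$ is nonzero, of order $\beta$. Then \eqref{eq:d} follows from \eqref{eq:exps}. By Theorem \ref{thm:res}, the Borel transform of $\sum m_n(0)\epsilon^n$ converges for $|\tau|<\pi/2$. Proposition \ref{prop:sep} gives $\Psi^+(t_0,c_+Y_+)=u^+(t_0)=\wt\Psi^-(t_0,\wt c_-Y_-)$. Since $e_+$ and $e_-$ are independent, $|\psi_0(t_0)-\wt\psi_0(t_0)|\ge\frac12|c_+|$. The two sums of the formal connection therefore differ by at least a constant times $d(\epsilon)$. If the Borel transform converged for $|\tau|\le r$ with some $r>\pi/2$, the Laplace integrals in the directions $\pm\theta$ would differ by $O(\e^{-r\cos\theta/\epsilon})$. For small $\theta$ this contradicts \eqref{eq:d}. So case (2) holds.

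Suppose instead that the series of $S_+$ vanishes. Then so does that of $S_-$, and $S_\pm=\wt S_\pm=0$ by summability. Hence $d=0$. By \eqref{eq:K}, $\psi_0$ extends to a $2T$-periodic solution on $D+2T\Z$. This set contains every $t$ with $r(t)>CR$. Indeed, if $t$ lies outside it, all lines through $t$ with directions in $I$ pass within distance $R$ of one and the same pole. Thus $\psi_0$ is a bounded function of $X$ on a disc independent of $\epsilon$, with removable singularities at $\pm\delta$. The same holds for $\wt\psi_0$, and both equal $u^+$ for real $\epsilon$. Together they define a bounded holomorphic function for all small $\epsilon\ne0$, which extends to $\epsilon=0$. This is case (1).

It remains to decide when $\beta=0$, that is, when $S_\pm$ have nonzero limits at $\delta=\nu=0$. We compute these limits with $\nu=0$ and $\delta\in i\R_+$, so that $T\to+\infty$ and $t_*=-T+iR'$. Along a subsequence, $\psi_0(t\mp T)$ converge to solutions of \eqref{eq:ode} with $\delta=0$ and $X=-1/t$. They are bounded by $\frac1{16}$ on the sectors $|\arg(\pm t-R)|<\pi-\eta$. By \eqref{eq:Ssize}, both limits of $S_\pm$ vanish exactly when these solutions agree at $\pm iR'$, and hence on both components of the overlap. In that case they form a bounded solution near $t=\infty$, which is analytic at $X=0$.

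Conversely, an analytic invariant graph through the origin for $\mu=\nu=0$ differs from $\phi$ by $O(x^6)$, because $\phi$ is invariant up to $O(P^3)$ (Appendix \ref{app}). It thus gives a solution $u=O(X^2)$. By the contraction estimate for $k=0$, this solution agrees with both limit solutions on distant vertical lines. So the limit solutions agree on the overlap. \qed

\appendix
\section{Derivation of the system \eqref{eq:prep}}\label{app}
Write \eqref{eq:model} as $x'=f(x,\zeta)$, $\zeta'=g(x,\zeta)$, with $\zeta=(y,z)^{\mathrm T}$. Let $O_n$ denote terms of order at least $n$ in $(x,\mu,\nu)$. At the origin $f_\zeta=0$, and $\Omega=g_\zeta$ has eigenvalues $\pm i$ with eigenvectors $(1,\pm i)^{\mathrm T}$. So $g=0$ has an analytic solution $\zeta=\phi_1=O_3$, and by \eqref{eq:F0}
\begin{equation}\label{eq:f}
f(x,\phi_1)=x^2-\mu+F_0x^3+O_4 .
\end{equation}
By Weierstrass preparation this is a unit times $P=(x-x_0)^2-\delta^2$, with $\delta^2=\mu+O_2$. On the curve \eqref{eq:curve} the roots are $\pm\epsilon-\frac12F_0\epsilon^2+O(\epsilon^3)$. Hence $x_0=O(\epsilon^2)$ and $\delta=\epsilon+O(\epsilon^3)$.

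A graph $\zeta=\phi(x)$ is invariant if $\mathcal D(\phi):=g(x,\phi)-f(x,\phi)\phi_x$ vanishes. Suppose that $\phi\equiv\phi_1\bmod P$ and that $P^n$ divides $\mathcal D(\phi)$. This holds for $\phi=\phi_1$ and $n=1$. Then
\begin{equation}\label{eq:step}
\mathcal D(\phi+P^nv)=P^n\big[Q_n(x,v)-f(x,\phi+P^nv)v_x\big],
\end{equation}
where
\[
Q_n(x,v)=P^{-n}\mathcal D(\phi)+(g_\zeta-\phi_xf_\zeta)v-nP_xP^{-1}f(x,\phi+P^nv)v+O(P^n).
\]
The function $Q_n$ is analytic for bounded $v$ and small $(x,\mu,\nu)$. At $x=\mu=\nu=0$ it equals $\Omega v$ plus a constant. So $Q_n=0$ has an analytic solution $v_n$, and $P^{n+1}$ divides $\mathcal D(\phi+P^nv_n)$. Two such steps give $v_1=O_2$, $v_2=O_1$ and
\[
\phi=\phi_1+Pv_1+P^2v_2=O_3,\qquad\mathcal D(\phi)=O(P^3).
\]
Let $U$ be the unit $f(x,\phi)/P$, and put $A=U^{-1}(g_\zeta-\phi_xf_\zeta)$. By \eqref{eq:step} with this $\phi$ and $n=2$, the graph of $\phi+P^2v$ is invariant if and only if
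\[
Pv_x=(A-4X)v+O(P).
\]
Let $V$ diagonalize $A$, with first row $(1,1)$, and let $\ell_\pm$ be the eigenvalues. Weierstrass division gives $\ell_j=\lambda_j-\kappa_jX+O(P)$ with analytic $\lambda_j,\kappa_j$. The substitution $v=Vu$ now yields \eqref{eq:prep}.

In the coordinates $(x,\zeta-\phi)$, the linearization at $E^\pm$ preserves the $x$-axis and has the diagonal blocks $\pm2\delta U$ and $UA$. This proves the tangency in Lemma \ref{lem:prep} and gives the eigenvalue ratios $\pm\lambda_j/(2\delta)-\kappa_j/2$.

Finally, let $\mu=0$. Then \eqref{eq:f} gives $P=x^2+O(\nu^3)x+O(\nu^4)$ and $U=1+F_0x+O_2$. Hence
\[
\ell_\pm=\pm i+\nu-(b\pm iF_0)x+O_2,\qquad
\tfrac12(\ell_++\ell_-)=(\nu-bx)(1-F_0x)+\tfrac12(G_y+H_z)+O_3 .
\]
Reading off the coefficients of $\nu$, $x$ and $x\nu$ gives \eqref{eq:exps}.

\end{document}
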